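# Rigidity and vanishing theorems beyond the Witten genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\hat A$-genus obstructs circle actions on spin manifolds, and the Witten genus obstructs them on $4$-connected manifolds. We study what happens at every higher connectivity. No new rigid genus appears. After multiplication by one fixed manifold, the Witten genus is the only rational bordism obstruction to a circle action on a highly connected manifold. Without that factor there are further obstructions: the Dirac operator twisted by any tensor bundle of degree at most $1/48$ of the connectivity has index zero. Finally, the sigma orientation has no analogue at chromatic heights above two.

**AMS classification.** Primary 55N34. Secondary 55N22, 57R85, 58J26.

**Keywords.** Witten genus, rigidity, circle action, sigma orientation.

## 1 Introduction

Let $f(t)=t+O(t^3)$ be an odd power series over $\mathbb C$. The genus $\varphi_f(M)$ of a closed oriented manifold is the integral of $\Phi_f(TM)=\prod y_i/f(y_i)$, where $\pm y_i$ are the Chern roots of $T_{\mathbb C}M$. If the circle $\mathbb T$ acts smoothly on $M$, the same integral in Borel cohomology gives $\varphi_f^{\mathbb T}(M)\in\mathbb C[[t]]$. We call $f$ *rigid* on $M$ if this series is constant.

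A discrete subgroup $\Lambda\subset\mathbb C$ of rank $0$, $1$ or $2$ has Weierstrass functions $\sigma$ and $\wp$. We call
$$\sigma(t)\qquad\text{and}\qquad(\wp(t)-\wp(a))^{-1/2},\quad a\in\mathbb C/\Lambda\text{ of order two},$$
the *Witten* and *Ochanine series*. The Ochanine series are rigid on spin manifolds [BT]. The Witten genus of a $4$-connected manifold with a nontrivial action vanishes, even equivariantly [Li]. Its value at the cusp is the $\hat A$-genus, which vanishes already for connected spin manifolds with a nontrivial action [AH].

Ando [An] explains rigidity theorems of this kind through an equivariant form of the sigma orientation of [AHS]. Thus $BO\langle4\rangle$ goes with $\hat A$ and $K$-theory, and $BO\langle8\rangle$ goes with the Witten genus and elliptic cohomology. It is natural to ask what goes with the higher covers $BO\langle k\rangle$. See [SSS] for their role in physics, and [Ab] for the question of a height-three theory attached to $MO\langle9\rangle$.

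Fix $r\ge1$. Our first result says that there is no next genus.

**Theorem 1.1** (§4). *Suppose that $f$ is rigid on every closed $(4r+3)$-connected manifold with a semifree $\mathbb T$-action. Then $f=f_0e^{P}$, where $f_0$ is a Witten or Ochanine series and $P$ is a polynomial of degree at most $2r$. In particular $\varphi_f=\varphi_{f_0}$ on $4r$-connected manifolds.*

The second concerns all Pontrjagin numbers, multiplicative or not.

**Theorem 1.2** (§5). *There is a closed $BO\langle4r+4\rangle$-manifold $B$, with nonzero Witten genus, such that the following are equivalent for every closed $BO\langle4r+4\rangle$-manifold $M$.*

1. *The Witten genus of $M$ is zero.*
2. *A positive multiple of $M\times B$ is oriented bordant to a disjoint union of $(4r+3)$-connected manifolds, each with a nontrivial $\mathbb T$-action.*

*The actions in (2) may be taken semifree.*

The manifold $B$ has $\hat A(B)=0$, so multiplying by it discards information at the cusp. There are indeed new obstructions there.

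**Theorem 1.3** (§6). *Let $d\ge1$, and let $M$ be a closed connected spin manifold with a nontrivial $\mathbb T$-action. Suppose that $H^{2i}(M;\mathbb Q)=0$ for $0<2i\le48d$. Then for every Schur functor $S_\lambda$ with $|\lambda|\le d$, the Dirac operator twisted by $S_\lambda(T_{\mathbb C}M)$ has equivariant index zero.*

Already $\hat A(M,\Lambda^2T_{\mathbb C})$ is independent of the Witten genus (Proposition 6.4). So for $r\ge24$ the factor $B$ cannot be omitted.

The last result is the homotopy-theoretic counterpart of Theorem 1.1. Let $E_h$ be Morava $E$-theory of height $h$ at a prime $p$, with extended stabilizer group $\mathbb G_h$.

**Theorem 1.4** (§7). *Let $h\ge3$. For every $m\ge1$, the homotopy of $L_{K(h)}MU\langle2m\rangle$ is concentrated in even degrees. Hence a $K(h)$-local ring spectrum which receives a ring map from some $MO\langle k\rangle$ or $MU\langle k\rangle$ is complex orientable. If $G\subset\mathbb G_h$ is closed and $E_h^{hG}$ receives such a map, then $G$ contains no nontrivial strict automorphism.*

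**Remark 1.5.** Theorems 1.1–1.3 say nothing about torsion in bordism. We do not determine all of the obstructions at the cusp, and we have not tried to optimize the constant $48$.

The model for Theorem 1.2 is the converse that Atiyah and Hirzebruch proved for their vanishing theorem [AH]. Dessai [De1] discusses an analogue for $S^3$-actions on string manifolds, based on Cayley plane bundles. Similarly, the characterization of elliptic genera by Landweber–Stong and Ochanine [LS, Oc] rests on semifree actions and projective bundles. Those examples have bounded connectivity.

The closest predecessor of Theorem 1.3 is Dessai's theorem [De2] that, on a highly connected manifold with a nontrivial circle action, the first coefficients of the elliptic genus at the $\hat A$-cusp vanish. Those coefficients are particular combinations of twisted indices of the kind we consider. As for Theorem 1.4, Hovey [Ho] observed that $EO_{p-1}$ does not continue the pattern of orientations when $p>3$. Our argument uses the relation between cubical structures and multi-extensions found in Breen [Br] and Pappas [Pa].

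In place of homogeneous examples we work with the Laurent series contributed by all possible fixed-point data. If a genus is rigid, these series generate the function field of a curve carrying a vector field. This is in the spirit of the Burchnall–Chaundy–Krichever theory of commuting differential operators [Mu]. To pass from genera to arbitrary characteristic numbers we need an infinitesimal version of that statement, which comes from theta functions on the square of the elliptic curve.

We fix notation in §2 and construct the manifolds in §3. The four theorems are proved in §§4–7. Section 7 is independent of the rest.

## 2 Notation

### 2.1 Bordism

Put $\ell=2r$ and
$$S=\mathbb C[b_{r+1},b_{r+2},\dots],\qquad f_S(t)=t\exp\Big(\sum_{j>r}b_jt^{2j}\Big).$$
We set $\deg b_j=2j$ and $\deg t=-1$, and write $S_+$ for the ideal of elements of positive degree. If $s_j=\sum y_i^{2j}$, then $\Phi_{f_S}=\exp(-\sum b_js_j)$. The genus of $f_S$ therefore identifies $\pi_*MO\langle4r+4\rangle\otimes\mathbb C$ with $S$.

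A *point* is a homomorphism of $\mathbb C$-algebras $\xi:S\to\mathbb C$. We write $\mathfrak m_\xi$ for its kernel and $\mathbb C_\xi=S/\mathfrak m_\xi$. If $V\subset S((t))$, its image in $\mathbb C((t))$ is $V(\xi)$. Every $f$ determines a point, by discarding the terms of degree at most $\ell$ in $\log(f/t)$.

Let $\partial=d/dt$, and put
$$u_j=\partial^j\log f_S,\qquad A=S[u_j:j>\ell]\subset S((t)).$$
We give $u_j$ *weight* $j$. The ring $A$ is stable under $\partial$. The odd series $u_{\ell+1}(\xi)$ determines $\xi$.

### 2.2 The Witten genus

Let $\mathcal M=\mathbb C[g_2,g_3]$. Its points correspond to the discrete subgroups $\Lambda\subset\mathbb C$. The Witten genus is the map $S\to\mathcal M$ which sends $u_{\ell+1}$ to $-\wp^{(\ell-1)}$. Let $J$ be its kernel.

The poles of $\wp^{(\ell-1)}$ determine $\Lambda$, so $\operatorname{spec}\mathcal M\to\operatorname{spec}S$ is injective on points. In particular only the origin lies over the origin. Hence $\mathcal M$ is finite over $S/J$, and $S/J$ is a finitely generated domain of dimension two.

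Let $\mathfrak p$ be the homogeneous ideal of classes with $\hat A=0$. It vanishes at the Witten points with $\operatorname{rank}\Lambda\le1$. Since $S/\mathfrak p$ has dimension one, $\mathfrak p$ strictly contains $J$.

## 3 Semifree actions with prescribed fixed-point data

### 3.1 The modules $V_n$

Let $\nu_j$ and $e_j$ be the power sums and elementary symmetric functions of $x_1,\dots,x_n$. Put
$$G_n(t;x)=\prod_{i=1}^n\frac{f_S(t)}{f_S(t+x_i)}=\exp\Big(-\sum_{j\ge1}\frac{u_j(t)\,\nu_j(x)}{j!}\Big).\tag{3.1}$$
An *admissible functional of weight $w$* is a linear functional on symmetric polynomials of degree $w$ which kills the ideal $(\nu_1,\dots,\nu_\ell)=(e_1,\dots,e_\ell)$. Let $V_n\subset A$ be the $S$-span of the series $\lambda(G_n)$ for admissible $\lambda$.

The series $\lambda(G_n)$ is homogeneous of degree $w$ and has parity $(-1)^w$. So $V_n$ is the sum of its even part $V_n^{\rm ev}$ and its odd part. Put $n_0=4r+6$.

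**Lemma 3.2.**

1. *$1\in V_n$ and $V_nV_m\subset V_{n+m}$.*
2. *$V_n$ contains every monomial of weight at most $n$ in the $u_j$ with $j>\ell$.*
3. *For each $w>\ell$, the module $V_{n_0}$ contains a polynomial $v_w$ of weight $w$ in the $u_j$ with leading term $t^{-w}$. It also contains an element of the form $u_w+(\text{a polynomial of weight }w\text{ in the }u_j,\ j<w)$.*

*Proof.* For (1), take tensor products of functionals. For (2), the $\nu_j$ satisfy no relations in degrees at most $n$.

For (3), write $w$ as a sum of integers between $\ell+1$ and $n_0$. Every monomial in the $e_j$ of degree $w$ occurs with nonzero coefficient in both $(1+\sum e_j)^{-1}$ and $\log(1+\sum e_j)$. So the complete symmetric function of degree $w$ and the power sum $\nu_w$ are both nonzero modulo $(e_1,\dots,e_\ell)$. Up to nonzero scalars, these give the coefficients of $t^{-w}$ and of $u_w$ in $\lambda(G_{n_0})$. ∎

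### 3.2 Realization

**Proposition 3.3.** *Let $n\ge n_0$ and $v\in V_n$. Suppose that $v/f_S^n$ has no pole. Then $v/f_S^n$ is a $\mathbb C$-linear combination of series $\varphi^{\mathbb T}_{f_S}(M)$, where each $M$ is $(4r+3)$-connected with a nontrivial semifree action. Moreover, for $j\le r$, the equivariant class $s_j(TM)$ restricts to $nt^{2j}$ on the fixed set.*

*Proof.* Let $Y_n$ be the pull-back along $BU(n)\to BU$ of the fibre of the map $BU\langle4r+2\rangle\to K(\mathbb Z/2,4r+2)$ given by the bottom class. Then
$$H^*(Y_n;\mathbb Q)=\mathbb Q[e_1,\dots,e_n]/(e_1,\dots,e_\ell).$$
Consider closed $BO\langle4r+4\rangle$-manifolds $F$ with a map to $Y_n$, and let $N$ be the resulting bundle. Sending $(F,N)$ to the image of $\Phi_{f_S}(TF)\cap[F]$ identifies the complexified bordism group with $H_*(Y_n;S)$. So $f_S^{-n}V_n$ is the span of the series
$$Z(F,N)=\int_F\Phi_{f_S}(TF)\prod_i\frac1{f_S(t+x_i)},$$
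where the $x_i$ are the Chern roots of $N$. Having no pole is a homogeneous condition defined over $\mathbb Q$. We may thus assume that $v/f_S^n=Z(F,N)$ for a single pair.

Let $P=S(N)/\mathbb T$, with its line bundle $L$. Stably,
$$TP\cong TF+N\otimes L=nL+\gamma,\qquad\gamma=TF+(N-n)\otimes L.$$
The bundle $(N-n)\otimes L$ lifts to $BU\langle4r+2\rangle$, with even bottom class. The group $\pi_{4r+2}BO$ has order at most two, and $\pi_{4r+3}BO=0$. So $\gamma$ lifts to $BO\langle4r+4\rangle$. This gives $P$ a tangential structure over
$$\mathcal B=\mathbb CP^\infty\times BO\langle4r+4\rangle.$$
Its rational characteristic numbers are spanned by the coefficients of
$$\int_Pc_1(L)^i\,\Phi_{f_S}(TP)=\operatorname{res}_{t=0}t^iZ(F,N)\,dt,\qquad i\ge0.$$
These vanish. After replacing $(F,N)$ by a multiple, $P$ therefore bounds a $\mathcal B$-manifold $X$.

We have $\dim X\ge2n-1\ge2(4r+4)$. Surgery in the interior makes $X\to\mathcal B$ a $(4r+4)$-connected map [Kr, Proposition 4]. The circle bundle $M_0$ over $X$ is then $(4r+3)$-connected. So is $M=M_0\cup D(N)$, because $F$ has codimension $2n$.

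By localization, $\varphi_{f_S}^{\mathbb T}(M)=Z(F,N)$ for the appropriate orientation. The last assertion holds because $s_j(F)$ and $\nu_1(N),\dots,\nu_{2j}(N)$ vanish rationally for $j\le r$. ∎

For even $n\ge n_0$, define the graded $S$-module
$$Q_n=S((t^2))\big/\big(V_n^{\rm ev}+t^{n+2}S[[t^2]]\big).$$
By Lemma 3.2(3), it is generated by the $t^i$ with $i$ even and $-\ell\le i\le n$. Let $I\subset S$ be the sum over $n$ of the annihilators of $t^n\in Q_n$. Taking constant terms in Proposition 3.3 gives the following.

**Corollary 3.4.** *Every element of $I$ is a linear combination of classes of $(4r+3)$-connected manifolds with nontrivial semifree actions.* ∎

**Corollary 3.5.** *Let $n\ge n_0$ be even, let $e\in\{0,2\}$, and suppose that $V_n^{\rm ev}(\xi)$ contains series of every even order at most $n+e$. Then $I\not\subset\mathfrak m_\xi$. If $e=2$, then no $f$ with point $\xi$ satisfies the hypothesis of Theorem 1.1.*

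*Proof.* The module $Q_n$ is finitely generated, and it vanishes modulo $\mathfrak m_\xi$. By Nakayama's lemma it is killed by an element outside $\mathfrak m_\xi$.

If $e=2$, the same argument modulo $t^{n+4}$ gives $v\in V_n$ with $v/f_S^n=ct^2+\cdots$ and $c(\xi)\neq0$. Restoring the discarded terms of $f$ multiplies the equivariant genera in Proposition 3.3 by a common unit of $\mathbb C[[t]]$. So a linear combination of the $\varphi_f^{\mathbb T}(M)$ is nonconstant. ∎

## 4 Rigid genera

Call $\xi$ *special* if, for every $n$, each nonzero element of $V_n(\xi)$ has order at most $n$.

**Lemma 4.1.** *If $\xi$ is not special, then the hypothesis of Corollary 3.5 holds with $e=2$ for some $n$.*

*Proof.* Choose $v\in V_m(\xi)$, even or odd, of order $k>m$. The series $v^{2N}v_w$, for even $w>\ell$, lie in $V_n^{\rm ev}(\xi)$ with $n=2Nm+n_0$. They have every even order at most $2Nk-\ell-2$. For large $N$ this bound is at least $n+2$. ∎

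In the rest of this section we write $u_j$ for $u_j(\xi)$, and $u$ for $u_{\ell+1}$.

**Proposition 4.2.** *A special point is a Witten point or an Ochanine point.*

*Proof.* **Step 1: a curve.** A nonzero polynomial of weight at most $n$ in the $u_j$ has order between $-n$ and $n$. These polynomials therefore span a space of dimension at most $2n+1$. Hence $u$ and $\partial u$ are algebraically dependent.

Differentiating their minimal relation shows that $K=\mathbb C(u,\partial u)$ is the fraction field of $A(\xi)$. It is the function field of a smooth projective curve $Y$, and $\partial$ is a rational vector field on $Y$. The order in $t$ takes every integer value on $K$. It defines a point $o\in Y$ at which $t$ is a formal parameter.

**Step 2: a bound on poles.** Let $n\ge\ell+2$. Let $U\subset V_n(\xi)$ be a finite-dimensional subspace containing $1$, $u$ and $\partial u$. Let $D$ be the least divisor bounding the poles of $U$, and let $k$ be its multiplicity at $o$.

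The space $U$ maps $Y$ birationally onto a curve of degree $\deg D$. So the span $U^N$ of $N$-fold products has dimension $N\deg D+O(1)$. Its nonzero elements have orders between $-Nk$ and $Nn$. Hence $\deg D-k\le n$. As $U$ was arbitrary,

$$\text{the poles of }V_n(\xi)\text{ away from }o\text{ are bounded by a divisor of degree at most }n.\tag{4.3}$$

**Step 3: the vector field is regular.** Suppose that $\partial$ has a pole of order $k\ge1$. There is a local parameter $z$ at that point such that $\partial=d/d\tau$ with $\tau=z^{k+1}$. We cannot have $u\in\mathbb C[[\tau]]$, since $u$ and $\partial u$ generate $K$.

So $u$ contains a power of $\tau$ whose exponent is not a nonnegative integer. Then $u_n\in V_n(\xi)$ has a pole of order $(k+1)n-O(1)$, contrary to (4.3).

Thus $\partial$ is regular, and $Y$ has genus at most one. The complement of the zeros of $\partial$ is $\mathbb C/\Lambda$ for a discrete subgroup $\Lambda$, with coordinate $t$ and origin $o$.

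**Step 4: the remaining poles of $u$.** For $q>\ell$, substitute $x_i=\zeta^iy$ in (3.1), where $\zeta$ is a primitive $q$-th root of unity. This gives
$$G=\exp\Big(-q\sum_{j\ge1}\frac{u_{qj}\,y^{qj}}{(qj)!}\Big)\in V_q(\xi)[[y]].$$

At a zero of $\partial$, differentiation does not raise the order of a pole. Suppose that $u$ has a pole of order $k$ at such a point, and take $q=\ell+1$. The coefficient of $y^{qN}$ in $G$ then has a pole of order exactly $Nk$, coming from $u^N$. This contradicts (4.3).

Now let $a\in\mathbb C/\Lambda$ be a nonzero pole of $u$, and put $s=t-a$. Applying (4.3) to $u_n$ for large $n$ shows that there is at most one such $a$, and that the pole has order at most $\ell+1$. So the polar part of $u$ is that of
$$\partial^{\ell+1}\sum_{m=0}^\ell\alpha_ms^m\log s$$
for some constants $\alpha_m$. Take $q=\ell+2$. Up to a unit of $\mathbb C[[s,y]]$,
$$G=\exp\Big(-\sum_m\alpha_mL_m\Big),\qquad L_m=\sum_i(s+\zeta^iy)^m\log(1+\zeta^iy/s).$$
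Here $L_m$ is homogeneous of degree $m$ in $s$ and $y$. By (4.3), $s^q\exp(-\sum\alpha_mL_m)$ lies in $\mathbb C[[s,y]]$. Its lowest homogeneous component is
$$s^q\big(1-(-y/s)^q\big)^{-\alpha_0},$$
so $\alpha_0\in\{0,-1\}$.

If $m\ge1$ were minimal with $\alpha_m\ne0$, the component of degree $q+m$ would show that $L_m$ is a rational function. But $L_m$ has logarithmic branch points. So the polar part of $u$ at $a$ is $-\partial^{\ell+1}\log s$.

**Step 5: conclusion.** Since $u$ is odd, $a$ has order two if it exists. Put $f_0=\sigma$ if there is no such pole, and $f_0=(\wp-\wp(a))^{-1/2}$ otherwise. Then $u-\partial^{\ell+1}\log f_0$ is odd and regular on $Y$, so it is zero. ∎

*Proof of Theorem 1.1.* By Corollary 3.5 and Lemma 4.1, the point of $f$ is special. Apply Proposition 4.2. ∎

For Theorem 1.2 we must also exclude the Ochanine points. We use the following observation. Let $\mathcal O$ be the coordinate ring of a smooth affine curve with a regular vector field $\partial$, and let $A'\subset\mathcal O$ be a $\partial$-stable subalgebra of finite codimension. Its conductor is a nonzero $\partial$-stable ideal of $\mathcal O$, and so

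$$\text{the conductor of }A'\text{ is supported at the zeros of }\partial.\tag{4.4}$$

**Proposition 4.5.** *If $I\subset\mathfrak m_\xi$, then $\xi$ is a Witten point.*

*Proof.* The point $\xi$ is special, by Corollary 3.5 and Lemma 4.1. Suppose that the pole $a$ of Proposition 4.2 exists. Put $\psi=\wp-\wp(a)$, a coordinate on $Y/\{\pm1\}=\mathbb P^1$.

We first show that $\psi\in A(\xi)$. The ring $\mathcal O(Y\setminus\{o,a\})$ is finite over $\mathbb C[u]$ and has fraction field $K$. So $A(\xi)$ has finite codimension in it. If $\Lambda$ has rank two, (4.4) shows that the two rings are equal.

If $\Lambda$ has rank one, then $\partial$ is a multiple of $z\,d/dz$ for a coordinate $z$ on $Y$. By (4.4), $A(\xi)$ is the preimage of a subalgebra of $\mathbb C[z]/z^N\times\mathbb C[z^{-1}]/z^{-N}$ for some $N$. This subalgebra is graded, being $\partial$-stable. It contains $z$ and $z^{-1}$, which occur in the expansions of $u$, a derivative of $\log\frac{z-1}{z+1}$. So $A(\xi)$ contains every function in $\mathcal O(Y\setminus\{o,a\})$ with equal values at $z=0$ and $z=\infty$. In particular it contains $\psi$.

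Choose a large even $n$ with $\psi\in V_n(\xi)$. By (4.3), $V_n^{\rm ev}(\xi)\subset\psi^{-n/2}\mathbb C[\psi]$. Near $a$, modulo $(e_1,\dots,e_\ell)$, the series $G_n$ is $\prod(1+x_i/s)$ times a unit of $\mathbb C[[s,x]]$. Functionals which are nonzero on $e_n$ and on $e_{n-2}$ therefore give elements of $V_n^{\rm ev}(\xi)$ with lowest terms $\psi^{-n/2}$ and $\psi^{1-n/2}$.

Let $U$ be spanned by these two elements together with $1,\psi,v_{2k-2},v_{2k}$, where $k$ is large. This linear system has no base points, and it separates points and tangent vectors of $\mathbb P^1$. So for large $N$ the space $U^N$ is the complete system, spanned by $\psi^i$ for $-Nn/2\le i\le Nk$.

Together with the $v_w$, this gives elements of $V_{Nn}^{\rm ev}(\xi)$ of every even order at most $Nn$. By Corollary 3.5, $I\not\subset\mathfrak m_\xi$, a contradiction. ∎

## 5 The Witten genus away from the cusp

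We now compare $I$ and $J$ infinitesimally.

### 5.1 Two finiteness results

**Lemma 5.1.** *For large even $n$, the module $Q_n$ is finitely generated over a subring $\mathbb C[b_{r+1},\dots,b_{j_0}]$. In particular $S/I$ is a finitely generated algebra.*

*Proof.* Write $(y)_k$ for the falling factorial, and put $a_k=(-1)^{k-1}(k-1)!$. Then
$$u_k=t^{-k}\Big(a_k+\sum_j(2j)_k\,b_jt^{2j}\Big).$$
With $k=\ell+1$, put $\rho=a_ka_{k+2}u_{k+1}^2-a_{k+1}^2u_ku_{k+2}$. This has weight $w_0=2k+2$, and
$$\rho\equiv t^{-w_0}\sum_jR(j)\,b_jt^{2j}\pmod{S_+^2}$$
for a polynomial $R$ of degree $k+2$.

Write $n=n_0+w_0+m$. For $0\le i<m-\ell$ and even $w>\ell$, the product $v_wu_{m-i}\partial^i\rho$ lies in $V_n^{\rm ev}$. Taking linear combinations gives relations
$$\sum_jP(j)R(j)\,b_jt^{2j-D}=0\quad\text{in }Q_n/S_+^2Q_n$$
for every large even $D$ and every polynomial $P$ of degree less than $m-\ell$.

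We have $t^i\in S_+Q_n$ for $i<-\ell$, so only the terms with $-\ell\le2j-D\le n$ survive. There are $(n+\ell)/2+1$ of these, which is at most $m-\ell$ when $n$ is large. We can therefore choose $P$ to isolate any one of them. It follows that there is a $j_0$ such that $b_jQ_n\subset S_+^2Q_n$ for $j>j_0$.

Let $\bar Q=Q_n/(b_{r+1},\dots,b_{j_0})Q_n$. Then $S_+\bar Q=S_+^2\bar Q$, so $S_+\bar Q=0$ by the grading. Hence $\bar Q$ is finite-dimensional, which proves the first claim. The second follows because $S/I$ is a quotient of $St^n\subset Q_n$. ∎

Let $\mathfrak a=A\cap J((t))$. This is the ideal of relations satisfied by the Witten series. It is stable under $\partial$ and under $t\mapsto-t$, and $A/\mathfrak a\subset\mathcal M[\wp,\wp']$.

**Lemma 5.2.** *For large $n$ we have $\mathfrak a=(\mathfrak a\cap V_n)+\mathfrak a^2$.*

*Proof.* Since $\mathcal M$ is finite over the noetherian ring $S/J$, the elements of $A/\mathfrak a$ with a pole of order at most $\ell$ form a finitely generated $S$-module. Choose lifts of generators in some $V_{n_1}$ with $n_1\ge2n_0$. The $v_w$ can be used to lower the order of any pole to at most $\ell$. Hence $A=V_{n_1}+\mathfrak a$.

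For large $w$, start from the element $u_w+\cdots$ of Lemma 3.2(3). Lower the order of its pole using
$$v_{\ell+1}v_{w-\ell-1},\ v_{w-1},\ \dots,\ v_{\ell+1},$$
and then subtract a combination of the chosen lifts. This produces an element of $\mathfrak a\cap V_{n_1}$ which equals $u_w$ plus a polynomial over $S$ in the $u_j$ with $j<w$.

Modulo these elements and $J$, the ring $A$ is noetherian. So $\mathfrak a$ is generated by $\mathfrak a\cap V_{n_2}$ for some $n_2$. Therefore
$$\mathfrak a=(V_{n_1}+\mathfrak a)(\mathfrak a\cap V_{n_2})\subset(\mathfrak a\cap V_{n_1+n_2})+\mathfrak a^2.\qquad∎$$

### 5.2 Theta functions on $C\times C$

Let $\xi$ be the Witten point of a lattice $\Lambda$ of rank two. Put $C=\mathbb C/\Lambda$ and $\mathcal O=\mathcal O(C\setminus0)\subset\mathbb C((t))$. The subring $A(\xi)\subset\mathcal O$ contains functions with poles of every order greater than $\ell$. So $A(\xi)=\mathcal O$ by (4.4).

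An $S$-linear map $\epsilon:J\to\mathbb C_\xi$ can be applied coefficientwise to $a\in\mathfrak a$, giving $\epsilon(a)\in\mathbb C((t))$.

**Lemma 5.3.** *If $\epsilon(\mathfrak a)\subset\mathcal O$, then $\epsilon=0$.*

*Proof.* Let $\tilde S$ be the localization of $S/\ker\epsilon$ at $\mathfrak m_\xi$. Let $\tilde A\subset\tilde S((t))$ be the $\tilde S$-algebra generated by the $u_j$ with $j>\ell$.

Every element of $\tilde A$ without a pole is constant. Indeed, after multiplying by a unit we may assume that it comes from some $a\in A$. Modulo $J$ it is an elliptic function without poles, so $a-c\in\mathfrak a$ for some $c\in S$. Then $\epsilon(a-c)\in\mathcal O$ has no pole, and so it is constant too.

Consider the map from the even part of $\tilde A$ to even polar parts. Its cokernel is finitely generated by Lemma 3.2(3). It vanishes modulo $\mathfrak m_\xi$ because $A(\xi)=\mathcal O$. So the map is onto, and $\tilde A$ contains an even series $P=t^{-2}+O(t^2)$.

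The series $P''-6P^2$ has no pole, so it is constant. The usual recursion shows that $P$ is the Weierstrass series for some $g_2,g_3\in\tilde S$. Likewise $u_{\ell+1}+P^{(\ell-1)}$ is odd and has no pole, so it is zero. Thus $S\to\tilde S$ factors through the Witten genus. It kills $J$, which means that $\epsilon=0$. ∎

**Proposition 5.4.** *For large even $n$, the localization of $JQ_n$ at $\mathfrak m_\xi$ is zero.*

*Proof.* Suppose not. By Lemma 5.1 and Nakayama's lemma there is a nonzero $S$-linear map $JQ_n\to\mathbb C_\xi$. It gives a functional
$$\eta\Big(\sum a_it^i\Big)=\sum_i\eta_i(a_i)$$
on $J((t))$. Here the $\eta_i:J\to\mathbb C_\xi$ are $S$-linear, not all zero, and $\eta_i=0$ unless $i$ is even and $i\le n$. The functional $\eta$ kills $\mathfrak a\cap V_n$ and $\mathfrak a^2$. By Lemma 5.2 it kills $\mathfrak a$.

For $a\in\mathfrak a$, even or odd, with a pole of order at most $m$, put
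$$K_a(t,s)=\sum_it^{-i-1}\eta_i(a(s))\ \in\ t^{-n-1}s^{-m}\mathbb C[[t,s]].$$
For $b\in A$ and $k\ge0$ we have
$$0=\eta(b\,\partial^ka)=\operatorname{res}_{t=0}\ b(\xi)\,(\partial_s^kK_a)(t,t)\,dt.$$
By Serre duality, $\mathcal O$ is its own annihilator under the residue pairing on $\mathbb C((t))$. Therefore
$$K_a(t,t+y)\in\mathcal O[[y]].\tag{5.5}$$

Let $(z,z')$ be coordinates on $C\times C$, and put $t=z+z'$, $s=z-z'$. Consider the divisors
$$D=\{z=0\}+\{z'=0\},\qquad H=(n+1)\{z+z'=0\}+m\{z-z'=0\}.$$
They meet only at the origin, where $K_a$ is a formal section of the line bundle of $H$. By (5.5), this section extends to the formal neighbourhood of $\{z'=0\}$. Since $K_a$ is even or odd in $s$, it also extends to the formal neighbourhood of $\{z=0\}$.

We obtain compatible sections over all of the thickenings $kD$. The divisor $D$ is ample, so $H-kD$ has no cohomology in degrees $0$ and $1$ for large $k$. Hence $K_a$ extends to a section over $C\times C$.

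In other words, $K_a$ is a meromorphic function on $\mathbb C^2$, invariant under $(t,s)\mapsto(t+\omega,s\pm\omega)$ for $\omega\in\Lambda$. Its poles lie along $s\in\Lambda$ and, with order at most $n+1$, along $t\in\Lambda$. By linearity this holds for every $a\in\mathfrak a$.

The $2\Lambda$-periodic functions of $t$ with poles of order at most $n+1$ along $\Lambda$, and no other poles, form a finite-dimensional space. Choose a basis $k_\alpha$ on which $\Lambda$ acts by characters $\chi_\alpha$. The Laurent expansions of the $k_\alpha$ are linearly independent. So there are finite linear combinations $\epsilon_\alpha$ of the $\eta_i$ such that
$$K_a(t,s)=\sum_\alpha k_\alpha(t)\,\epsilon_\alpha(a(s))\qquad\text{for all }a\in\mathfrak a.$$
The function $\epsilon_\alpha(a)$ transforms by $\chi_\alpha^{-1}$ and has poles only along $\Lambda$.

Choose $c\in J\subset\mathfrak a$ with $K_c\ne0$. Some $\epsilon_\alpha(c)$ is a nonzero constant, so that $\chi_\alpha=1$. Then $\epsilon_\alpha\ne0$ and $\epsilon_\alpha(\mathfrak a)\subset\mathcal O$, contrary to Lemma 5.3. ∎

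*Proof of Theorem 1.2.* By Lemma 5.1, $(J+I)/I$ is a finitely generated module over the finitely generated algebra $S/I$. By Proposition 4.5, its support consists of Witten points. By Proposition 5.4, applied to $Jt^n\subset JQ_n$, these have $\operatorname{rank}\Lambda\le1$. The Nullstellensatz gives $\mathfrak p^NJ\subset I$ for some $N\ge1$.

Choose a manifold $X$ whose class lies in $\mathfrak p\setminus J$, and put $B=X^N$. If $M$ has Witten genus zero, then $[M\times B]\in I$. By Corollary 3.4 this class is a complex, and hence a rational, combination of classes of the required kind. Clearing denominators and torsion gives (2).

Conversely, (2) implies that $M\times B$ has Witten genus zero, by [Li]. Since $\mathcal M$ is a domain, (1) follows. ∎

## 6 Vanishing theorems at the cusp

Let $M$ be as in Theorem 1.3; we may assume that its dimension is even. Along a component $F$ of the fixed set write
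$$TM|_F=TF\oplus\bigoplus_{m>0}N_m,$$
where $N_m$ is complex and $\mathbb T$ acts on it with weight $m$. Let $\nu_k(m)$ be the $k$-th power sum of the Chern roots of $N_m$. Weights are counted with multiplicity.

For $j\le12d$, the hypothesis gives $H^{4j}_{\mathbb T}(M;\mathbb Q)=\mathbb Qt^{2j}$. Restricting the equivariant class $s_j(TM)$ to $F$ shows that $\sum_mm^{2j}\nu_0(m)$ is independent of $F$, and that
$$\sum_mm^{2j-k}\nu_k(m)=0\qquad(0<k<2j\le24d).\tag{6.1}$$

Let $\mu$ be the largest weight at $F$. Call $F$ *thin* if the sum of its weights is at most $2d\mu$. The argument of [AH] handles the components which are not thin. We show that the thin ones cancel.

Fix a thin $F$, and let $Z$ be the component of $M^{\mathbb T[\mu]}$ containing it. Call a weight *large* if it is at least $\mu/2$.

**Lemma 6.2.** *All components of $Z^{\mathbb T}$ have the same weights.*

*Proof.* There are at most $4d$ large weights at $F$. The sum of the squares of the weights is at most $2d\mu^2$ at $F$, and hence at every fixed component. So any other component $F'\subset Z$ has at most $8d$ large weights.

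The tangent representations at $F$ and $F'$ agree on $\mathbb T[\mu]$. Their weights, including zeros, can therefore be paired so that $m\equiv\pm m'\pmod\mu$. If neither is large, then $m=m'$. Deleting those pairs leaves two lists of length at most $12d$ whose squares have the same first $12d$ power sums. The lists coincide. ∎

**Lemma 6.3.** *Orient each component of $Z^{\mathbb T}$ using $M$ and the complex bundles $N_m$. If $c$ is a polynomial in the $\nu_k(m)$ and the Pontrjagin classes of $Z^{\mathbb T}$, then $\int_{Z^{\mathbb T}}c=0$.*

*Proof.* Let $\mathcal H\subset H^*(Z^{\mathbb T};\mathbb Q)$ be the ring of classes which, regarded as elements of $H^*(Z^{\mathbb T};\mathbb Q)[t]$, are restricted from $H^*_{\mathbb T}(Z;\mathbb Q)$. We show by induction on $k$ that $\nu_k(m)\in\mathcal H$. The case $k=0$ is Lemma 6.2.

The normal bundle of $Z$ splits under $\mathbb T[\mu]$ into complex bundles $E_w$ for $0<w<\mu/2$, and a real bundle $E_{\mu/2}$, possibly zero. The bundle $E_w$ restricts to $N_w\oplus\bar N_{\mu-w}$. Its $k$-th equivariant power sum and the inductive hypothesis give
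$$\nu_k(w)+(-1)^k\nu_k(\mu-w)\in\mathcal H.$$
So $\nu_k(m)\in\mathcal H$ unless $m$ or $\mu-m$ is a large weight. At most $8d$ values of $m$ remain.

If $k\le4d$, then (6.1) holds for at least $10d$ consecutive values of $j$. The Vandermonde determinant shows that the remaining $\nu_k(m)$ lie in $\mathcal H$. If $k>4d$ and $m$ is large, then $k$ exceeds the rank of $N_m$, so $\nu_k(m)$ is a polynomial in lower power sums. The displayed relation then handles the other $m$. This completes the induction.

Since $TZ$ restricts to $TZ^{\mathbb T}\oplus N_\mu$, the Pontrjagin classes of $Z^{\mathbb T}$ lie in $\mathcal H$ as well. So $c\in\mathcal H$.

We next check orientations. A path in $Z$ between fixed points sweeps out an equivariant map $S^2\to Z$. The weights at the two poles agree. So the pull-back of each $E_w$ has degree zero, and the pull-back of $TZ$ has $w_2=0$. Since $M$ is spin, the pull-back of $E_{\mu/2}$ has $w_2=0$ too.

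Trivialize $E_{\mu/2}$ along the path, and let $J_0,J_1$ be its complex structures at the ends. Its clutching loop is $e^{-\theta J_1}e^{\theta J_0}$ for $0\le\theta\le\pi$. This loop is stably null exactly when $J_0$ and $J_1$ define the same orientation. As the path was arbitrary, $E_{\mu/2}$ has an orientation which agrees with that of $N_{\mu/2}$ on every fixed component.

It follows that $Z$ is orientable. By Lemma 6.2, the orientation of $Z^{\mathbb T}$ determined by $Z$ and $N_\mu$ agrees with the given one up to an overall sign.

We may assume that $\deg c=\dim Z^{\mathbb T}$. Let $\tilde c$ be an equivariant extension of $c$ to $Z$. Localization gives
$$\int_Z\tilde c=\pm(\mu t)^{-\operatorname{rank}N_\mu}\int_{Z^{\mathbb T}}c.$$
The left side is a polynomial in $t$, and $N_\mu\neq0$. So both sides vanish. ∎

*Proof of Theorem 1.3.* The equivariant index is a Laurent polynomial in $z^{1/2}$, where $z=e^t$. The fixed-point formula expresses it as a sum of rational functions, one for each fixed component.

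By Lemma 6.2, the thin components are partitioned into sets of the form $Z^{\mathbb T}$. By Lemma 6.3, each such set contributes zero.

At any other component, the weights of $S_\lambda(T_{\mathbb C}M)$ have absolute value at most $d\mu$. Its contribution is therefore
$$O\big(|z|^{\,d\mu-\frac12\sum_mm\nu_0(m)}\big)\quad\text{as }z\to\infty,$$
and the exponent is negative. The contribution likewise tends to zero as $z\to0$. A Laurent polynomial which vanishes at $0$ and $\infty$ is zero. ∎

**Proposition 6.4.** *For every $r$ there is a $(4r+3)$-connected manifold with Witten genus zero and $\hat A(M,\Lambda^2T_{\mathbb C})\ne0$.*

*Proof.* Let $\xi$ be the point of $2\sinh(t/2)$. In local coordinates $(\kappa,q)$ on $\operatorname{spec}\mathcal M$, with $\xi$ the image of $(1,0)$, the Witten genus is
$$b_j=\frac{\kappa^{2j}}{(2j)!}\Big(\frac{B_{2j}}{2j}-2q+O(q^2)\Big),$$
where the $B_{2j}$ are the Bernoulli numbers. The map $\operatorname{spec}\mathcal M\to\operatorname{spec}S/J$ is finite, has one point over $\xi$, and is unramified there. It is therefore an isomorphism near $\xi$. So the tangent space of $S/J$ at $\xi$ is spanned by the sequences $(B_{2j}/(2j)!)$ and $(1/(2j)!)$.

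The number $\hat A(M,\psi^2T_{\mathbb C}-\dim M)$, with $\psi^2$ the Adams operation, is the derivative of the genus at $\xi$ in the direction $(-2\cdot4^j/(2j)!)$. This direction is not in the span just described. So the number is nonzero on some manifold $M$ whose class lies in $J$.

The first three coefficients of the Witten genus give
$$\hat A(M)=\hat A(M,T_{\mathbb C})=\hat A(M,S^2T_{\mathbb C})=0.$$
Since $\psi^2=S^2-\Lambda^2$, we have $\hat A(M,\Lambda^2T_{\mathbb C})\neq0$. Finally, multiply by a $BO\langle4r+4\rangle$-manifold of large dimension with $\hat A\ne0$, and make the product $(4r+3)$-connected by surgery. ∎

## 7 Orientations at higher heights

### 7.1 Hypercubical structures

Let $\Gamma$ be a one-dimensional formal group of finite height $h\ge3$ over an algebraically closed field $k$ of characteristic $p$. Fix a coordinate $x$. Sums of variables below are taken in $\Gamma$. For a function $\beta$ on $\Gamma^j$ put
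$$(\delta\beta)(x,x',z)=\frac{\beta(x+x',z)}{\beta(x,z)\,\beta(x',z)},\qquad z=(z_1,\dots,z_{j-1}).$$
Following [AHS], let $C^j$ be the group of symmetric functions $\beta$ which equal $1$ when any variable is zero, and for which $\delta\beta$ is symmetric. For $j\ge2$ the last condition is the cocycle identity. The operator $\delta$ maps $C^j$ to $C^{j+1}$.

**Lemma 7.1.** *For $j\ge1$, the map $\delta:C^j\to C^{j+1}$ is bijective.*

*Proof.* An element of the kernel is a homomorphism $\Gamma\to\hat{\mathbb G}_m$ over $k[[z]]$. It is trivial because $h\neq1$.

An element $\alpha\in C^{j+1}$ is a symmetric $2$-cocycle in $(x,x')$. It defines an extension of $\Gamma$ by $\hat{\mathbb G}_m$ over $k[[z]]$. Its Cartier dual is an extension of $\mathbb Q_p/\mathbb Z_p$ by the connected $p$-divisible group $\Gamma^\vee$. As in Serre–Tate theory [Me, Appendix], such extensions are classified, naturally and additively, by the points of $\Gamma^\vee$. So $\alpha$ determines a map
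$$\kappa:\Gamma^{j-1}\to\Gamma^\vee,$$
which vanishes exactly when $\alpha$ is a coboundary in $(x,x')$.

If $j=1$, then $\kappa\in\Gamma^\vee(k)=0$. If $j\ge2$, the symmetry of $\delta\alpha$ says that applying $\delta$ to $\alpha$ in the variable $z_1$ gives a coboundary in $(x,x')$. So $\kappa$ is a homomorphism in $z_1$. But $\Gamma$ has slope $1/h$ and $\Gamma^\vee$ has slope $(h-1)/h$. These differ, so $\kappa=0$.

Thus $\alpha=\delta\beta$ for a unique $\beta$ with $\beta(0,z)=1$. By uniqueness, $\beta$ is symmetric and normalized in $z$. Applying $\delta$ to $\beta$ in both $x$ and $z_1$ gives the symmetric function $\delta\alpha$. Each of these two operations is injective, so $\beta$ is symmetric in $x$ and $z_1$. Hence $\beta\in C^j$. ∎

For $m\ge2$, a *$\Theta^m$-structure* on the ideal sheaf of the origin is a meromorphic function on $\Gamma^m$ of the form $\alpha\cdot\delta^{m-1}x$, with $\alpha\in C^m$.

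**Corollary 7.2.** *No nontrivial strict automorphism of $\Gamma$ fixes a $\Theta^m$-structure.*

*Proof.* By Lemma 7.1, the structure is $\delta^{m-1}\tilde x$ for a unique coordinate $\tilde x=x+O(x^2)$. A strict automorphism which fixes the structure must fix $\tilde x$, and so it is the identity. ∎

### 7.2 Descent

We use three known results. Put $R=MU\langle2m\rangle$ with $m\geq2$; the case $m=1$ is classical.

- The Thom class of $\prod_{i=1}^m(1-L_i)$ over $(\mathbb CP^\infty)^m$ associates a $\Theta^m$-structure to each point of $\operatorname{spec}E_0R$, naturally in the even periodic ring spectrum $E$ [AHS, §2].
- The groups $K(h)_*BU\langle2m\rangle$, and so $K(h)_*R$, are even [RWY, KLW]. Consequently the completed homology $(E_h)^\vee_*R$ is even and pro-free [HS, Proposition 8.4].
- There is a tower of generalized Moore spectra $Z_i$ of type $h$ with $L_{K(h)}R=\operatorname{holim}L_{K(h)}(R\wedge Z_i)$ [HS]. For each $i$, Morava's descent spectral sequence converges from $H^*_c(\mathbb G_h;(E_h)_*(R\wedge Z_i))$ to $\pi_*L_{K(h)}(R\wedge Z_i)$.

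*Proof of Theorem 1.4.* Let $\mathfrak m$ be the maximal ideal of $\pi_0E_h$, and put $\mathcal R=(E_h)_0^\vee R/\mathfrak m$. Let $\mathbb S\subset\mathbb G_h$ be the pro-$p$ group of strict automorphisms. It acts continuously on the discrete ring $\mathcal R$.

The Thom class comes from $R$, so the assignment of $\Theta^m$-structures to geometric points of $\mathcal R$ is $\mathbb S$-equivariant. By Corollary 7.2, $\mathbb S$ acts freely on these points.

If $U\subset\mathbb S$ is open and normal, the geometric points of $\mathcal R^U$ are the $U$-orbits of those of $\mathcal R$. So $\mathbb S/U$ acts freely on them, and $\mathcal R^{\mathbb S}\to\mathcal R^U$ is a Galois extension. By Galois descent and passage to the colimit, every discrete $\mathcal R$-module with a continuous semilinear action of $\mathbb S$ has no higher $\mathbb S$-cohomology.

The modules $(E_h)_*(R\wedge Z_i)$ are even, and they form a tower of surjections. They, and the kernels of the maps between them, have finite $\mathfrak m$-adic filtrations whose quotients are such $\mathcal R$-modules. The group $\mathbb G_h/\mathbb S=\mathbb F_{p^h}^\times\rtimes\operatorname{Gal}(\mathbb F_{p^h}/\mathbb F_p)$ has no higher cohomology on semilinear $W(\mathbb F_{p^h})$-modules.

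So the descent spectral sequences are concentrated on the zero line, and the groups $\pi_*L_{K(h)}(R\wedge Z_i)$ form a tower of surjections of even groups. Hence $\pi_*L_{K(h)}R$ is even.

An even ring spectrum is complex orientable, and so is any ring spectrum receiving a ring map from it. There is a ring map $R\to MO\langle k\rangle$ when $2m\ge k$. This proves the second assertion.

Finally, a ring map $R\to E_h^{hG}$ gives a point $\mathcal R\to\mathbb F_{p^h}$ fixed by $G\cap\mathbb S$. So that group is trivial. ∎

**Remark 7.3.** Lemma 7.1 fails in two ways at low heights. At height one, $\Gamma$ has characters. At height two, $\Gamma$ is isogenous to its dual. The second failure is what allows the theorem of the cube to supply a $\Theta^3$-structure invariant under the automorphisms of a supersingular elliptic curve, namely the one which defines the sigma orientation.

## References

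[Ab] H. H. Abdallah, *On the cobordism groups of $O\langle n\rangle$-manifolds*, arXiv:2609.28804.

[An] M. Ando, *The sigma orientation for analytic circle-equivariant elliptic cohomology*, Geom. Topol. 7 (2003), 91–153.

[AHS] M. Ando, M. J. Hopkins, N. P. Strickland, *Elliptic spectra, the Witten genus and the theorem of the cube*, Invent. Math. 146 (2001).

[AH] M. Atiyah, F. Hirzebruch, *Spin-manifolds and group actions*, in Essays on Topology and Related Topics, Springer, 1970.

[BT] R. Bott, C. Taubes, *On the rigidity theorems of Witten*, J. Amer. Math. Soc. 2 (1989).

[Br] L. Breen, *Fonctions thêta et théorème du cube*, Lecture Notes in Math. 980.

[De1] A. Dessai, *Some geometric properties of the Witten genus*, Contemp. Math. 504 (2009), 99–115.

[De2] A. Dessai, *$S^1$-actions on highly connected manifolds*, preprint.

[Ho] M. Hovey, *$v_n$-elements in ring spectra and applications to bordism theory*, Duke Math. J. 88 (1997).

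[HS] M. Hovey, N. P. Strickland, *Morava $K$-theories and localisation*, Mem. Amer. Math. Soc. 139 (1999).

[KLW] N. Kitchloo, G. Laures, W. S. Wilson, *The Morava $K$-theory of spaces related to $BO$*, Adv. Math. 189 (2004).

[Kr] M. Kreck, *Surgery and duality*, Ann. of Math. 149 (1999).

[LS] P. Landweber, R. Stong, *Circle actions on spin manifolds and characteristic numbers*, Topology 27 (1988).

[Li] K. Liu, *On modular invariance and rigidity theorems*, J. Differential Geom. 41 (1995).

[Me] W. Messing, *The crystals associated to Barsotti–Tate groups*, Lecture Notes in Math. 264.

[Mu] D. Mumford, *An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg–de Vries equation and related non-linear equations*, Proc. Int. Symp. Algebraic Geometry, Kyoto, 1977.

[Oc] S. Ochanine, *Sur les genres multiplicatifs définis par des intégrales elliptiques*, Topology 26 (1987).

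[Pa] G. Pappas, *Cubic structures and ideal class groups*, Ann. Sci. École Norm. Sup. 38 (2005).

[RWY] D. Ravenel, W. S. Wilson, N. Yagita, *Brown–Peterson cohomology from Morava $K$-theory*, $K$-Theory 15 (1998).

[SSS] H. Sati, U. Schreiber, J. Stasheff, *Fivebrane structures*, Rev. Math. Phys. 21 (2009).
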